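\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\fS}{\mathfrak S}\newcommand{\sm}{\smallsetminus}
\newcommand{\ti}{\mathsf i}\newcommand{\ts}{\mathsf s}
\newcommand{\op}{\mathrm{op}}\newcommand{\nd}{\mathrm{nd}}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Fact}{Fact}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\pd}{pd}
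\DeclareMathOperator{\cd}{cd}\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\el}{el}\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Optimal presentations of configuration categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boavida de Brito and Weiss proved that the truncated unordered configuration category $\mathsf{ucon}(M;n)$ is finitely presentable when $M$ is the interior of a compact manifold. We show that, for an arbitrary topological $d$-manifold $M$, it is finitely presentable if and only if $M$ is homotopy equivalent to a finite complex. We also determine the least dimension of a presentation. It is $(d+1)n$ if $M$ has a compact component and $d(n-1)+\cd M+1$ otherwise, whenever this number is at least $4$.
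\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a nonempty second countable Hausdorff topological manifold without boundary, of dimension $d\ge1$, and $n\ge 1$. Let $\cC(M)=\mathsf{ucon}(M)$ be the unordered configuration category of \cite[Definition 2.1]{BW}, viewed as an $\infty$-category. Its objects are the finite subsets of $M$. A morphism $S\to T$ is a map of sets $g$ together with a homotopy from the inclusion $S\subset M$ to $g$, during which points that have collided stay together. Let $\cC_n(M)=\mathsf{ucon}(M;n)$ be the full subcategory of subsets with at most $n$ points.

A \emph{model} of an $\infty$-category is a simplicial set which is equivalent to it in the Joyal model structure. Thus a model is a presentation by generators, relations and higher relations. Having a finite model is the same as being finitely presentable in the sense of \cite{BW}; see \S\ref{ss:finite}.

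\subsection*{Previous results}
Boavida de Brito and Weiss proved the following \cite[Theorem 2.5]{BW}: \emph{if $M$ is the interior of a compact topological manifold, then $\cC_n(M)$ is finitely presentable.} To my knowledge this is the strongest previous result on presentations of $\cC_n(M)$. It comes with no converse and no lower bound on the size of a presentation.

Two later results are related. Volpe \cite{V2} gave finiteness criteria for $\infty$-categories with a conservative functor to a finite poset. These do not apply to $\cC_n(M)$ for $n\geq2$, which has non-invertible idempotents. For a closed smooth manifold, Haya Enriquez \cite{HE} constructed a cofinal functor from $\Delta^\op$ to the untruncated configuration category. This computes colimits over the category but is not a presentation.

\subsection*{New results}
The first theorem replaces the geometric hypothesis of \cite{BW} by a necessary and sufficient condition.

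\begin{main}\label{A}
$\cC_n(M)$ is finitely presentable if and only if $M$ is homotopy equivalent to a finite CW complex. It is a compact object of $\mathrm{Cat}_\infty$ if and only if $M$ is finitely dominated.
\end{main}

Nothing is assumed about the ends of $M$. For example, $\cC_n(M)$ is finitely presentable for every contractible manifold, including the Whitehead manifold. Open thickenings of Wall's finitely dominated non-finite complexes \cite{W} give configuration categories which are compact but not finitely presentable.

Let $h=\cd M$ be the largest degree in which $M$ has nonzero cohomology with some local coefficients. Put
\[
N=\begin{cases}(d+1)\,n&\text{if $M$ has a compact component,}\\ d(n-1)+h+1&\text{otherwise.}\end{cases}
\]
For an $\infty$-category $\cC$, let $\Dim\cC$ be the cohomological dimension of its twisted arrow category. For ordinary categories this is the dimension introduced by Baues and Wirsching \cite{BaW}.

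\begin{main}\label{B}
We have $\Dim\cC_n(M)=N$. Every model of $\cC_n(M)$ has dimension at least $N$. There is a model of dimension at most $\max(N,4)$, and it can be chosen finite if $M$ is homotopy equivalent to a finite complex.
\end{main}

So the least dimension of a presentation is exactly $N$ whenever $N\ge4$. For $n\ge2$ this covers every case except disjoint unions of lines with $n\le3$ and disjoint unions of planes with $n=2$. When $N\le 3$ we only show that the least dimension lies between $N$ and $4$.

For manifolds without compact components, the presentation in \cite{BW} is not optimal when $n\geq 2$ and $N\ge4$. It contains the strings with cardinalities $0,1,\dots,n,n-1,\dots,1$ formed by $n$ injections followed by $n-1$ surjections. These are parametrized by iterated $S^{d-1}$-fibrations over $M$, and contribute cells of total dimension $(2n-1)+h+(d-1)(n-1)=N+n-1$. We remove the excess by cancelling collisions against the insertions of points that split them. The cancellation is done in cohomology. It is turned into a presentation by the following analogue of Wall's dimension theorem \cite{W}.

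\begin{main}\label{C}
Let $\cC$ be any small $\infty$-category. Every model of $\cC$ has dimension at least $\Dim\cC$. If $m\ge\max(\Dim\cC,4)$, then $\cC$ has a model of dimension at most $m$, which can be chosen finite if $\cC$ has a finite model.
\end{main}

Section \ref{s:wall} proves Theorem \ref{C}. Section \ref{s:conf} analyses the configuration category. Sections \ref{s:A} and \ref{s:B} prove Theorems \ref{A} and \ref{B}. The finiteness theorem of \cite{BW} is not used, but Lemma \ref{collapse} adapts an argument from that paper.

\section{Conventions}

Limits, colimits and fibres are $\infty$-categorical, and $|\cB|$ is the classifying space of $\cB$. A functor $\cA\to\cB$ is \emph{initial} if restriction along it preserves limits. By Quillen's Theorem A \cite[4.1.3.1]{HTT}, this holds if and only if each $|\cA\times_\cB\cB_{/b}|$ is contractible. The inclusion of a coreflective subcategory is initial.

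\subsection{Finite $\infty$-categories}\label{ss:finite}
An $\infty$-category is \emph{finite} if it has a finite model. The finite $\infty$-categories form the closure of $[0]$ and $[1]$ under finite colimits, and their retracts are the compact objects of $\mathrm{Cat}_\infty$; see \cite[\S2.1]{V1} and \cite{V2}.

In \cite{BW}, a finite presentation is a presentation by a simplicial space which is degreewise homotopy finite and is homotopically $k$-skeletal for some $k$. By its skeletal filtration, such a simplicial space is a finite colimit of simplices. Conversely, a finite simplicial set is such a simplicial space, and it presents the same $\infty$-category in the Joyal and Rezk model structures \cite{JT}. So the two notions of finiteness agree.

\subsection{Modules}
A \emph{$\cB$-module} is a functor from $\cB$ to the derived $\infty$-category of $\Z$. It is \emph{discrete} if its values are abelian groups. Put $P_b=C_*\Map(b,-)$, where $C_*$ denotes chains. A \emph{free} module is a direct sum of modules $P_b$. If $Y$ is a functor from $\cB$ to spaces, with category of elements $\el Y\to\cB$, then
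\begin{equation}\label{el}
\RHom(C_*Y,A)\simeq\lim_{\el Y}A .
\end{equation}
Write $\pd W\le m$ if $\Ext^i(W,A)=0$ for all $i>m$ and all discrete $A$. Put $\cd\cB=\pd\Z$, where $\Z$ is the constant module. For a space this is the usual cohomological dimension with local coefficients. By the Serre spectral sequence, it is subadditive in fibrations.

\begin{lem}[Serre's argument \cite{S}]\label{serre}
Let $G$ be a finite group and $W$ a $(\cB\times BG)$-module with $\pd W<\infty$. Then $\pd W$ is at most the $\pd$ of the underlying $\cB$-module.
\end{lem}
\begin{proof}
Let $p$ be maximal such that $\Ext^p(W,A)\ne0$ for some discrete $A$. Then $\Ext^p(W,-)$ is right exact on discrete modules. Now $A$ is a quotient of $\Z G\otimes A$, which is coinduced. Hence $\Ext^p_\cB(W,A)=\Ext^p(W,\Z G\otimes A)\neq0$.
\end{proof}

\begin{lem}\label{proj}
Let $Y$ be a connective module with $\pd Y\le0$. Then $Y\oplus F\simeq F'$ for some free modules $F,F'$. These can be chosen finitely generated if $Y$ has a finite filtration with successive layers $F_0,F_1[1],\dots,F_r[r]$, where each $F_i$ is finitely generated and free.
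\end{lem}
\begin{proof}
For discrete $A$, the complex $\RHom(Y,A)$ is concentrated in degree $0$. Using the Postnikov tower of a connective module $Z$, we see that every map $Y\to Z[1]$ is null. So any map from a free module to $Y$ which is onto on $H_0$ has a section. The first claim follows by the Eilenberg swindle.

For the second, the filtration gives a cofibre sequence $F_0\to Y\to Y_1[1]$, where $Y_1$ has a shorter filtration of the same kind. The second map is null, so $F_0\simeq Y\oplus Y_1$. Apply induction to $Y_1$.
\end{proof}

\subsection{Skeleta}
Let $\Ner\cB$ be the complete Segal space of $\cB$. Let $X\subset\Ner\cB$ be a simplicial subspace which is a union of components in each degree. Write $X_r^\nd\subset X_r$ for the space of \emph{nondegenerate} strings, those in which none of the $r$ arrows is invertible. Then $X_r$ is the disjoint union of the spaces $X_q^\nd$ over all surjections $[r]\to[q]$. So the $r$-skeleton of $X$ is obtained from the $(r-1)$-skeleton by a pushout along
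\begin{equation}\label{skel}
X_r^\nd\times\partial\Delta^r\longrightarrow X_r^\nd\times\Delta^r .
\end{equation}
The fibre of $\lim_{\Delta^r}A\to\lim_{\partial\Delta^r}A$ is $A(r)[-r]$. Therefore
\begin{equation}\label{cdbound}
\cd\cB\le\sup\{\,r+\cd(\Ner\cB)_r^\nd\ :\ (\Ner\cB)_r^\nd\ne\emptyset\,\}.
\end{equation}

\section{A dimension theorem for $\infty$-categories}\label{s:wall}

Fix a small $\infty$-category $\cC$. The objects of $\Tw\cC$ are the morphisms of $\cC$. Its morphisms go from $g$ to composites $bga$, so that $\Tw\cC\to\cC^\op\times\cC$ is a left fibration. By definition $\Dim\cC=\cd\Tw\cC$. For a functor $f\colon\cA\to\cC$, define $\Tw\cC$-modules
\[
L(\cA)=(\Tw f)_!\,\Z,\qquad Q(\cA)=\cofib\bigl(L(\cA)\to L(\cC)=\Z\bigr),
\]
where $(\Tw f)_!$ is left Kan extension. Up to a shift, these are linearizations of the cotangent complexes computed by Harpaz, Nuiten and Prasma \cite{HNP}, who also use them to detect equivalences. We prove what we need directly.

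For $g\colon x\to y$ in $\cC$, let $\Fact(g)=(\cC_{x/})_{/g}$ be the $\infty$-category of factorizations of $g$. Put $E_g=\cA\times_\cC\Fact(g)$.

\begin{lem}\label{cells}
We have $L(\cA)(g)\simeq C_*|E_g|$ and $Q(\cA)(g)\simeq\widetilde C_*|E_g|[1]$. The functor $L$ preserves colimits of $\infty$-categories over $\cC$. For a simplex $\Delta^r\to\cC$ whose edge from $0$ to $r$ is $g$,
\[\cofib\bigl(L(\partial\Delta^r)\to L(\Delta^r)\bigr)\simeq P_g[r].\]
\end{lem}
\begin{proof}
Comparing simplices gives $(\Tw\cC)_{/g}\cong\Tw\Fact(g)$. The functor $\Tw$ preserves pullbacks and classifying spaces. So the pointwise formula for Kan extensions gives $L(\cA)(g)\simeq C_*|E_g|$, and the formula for $Q$ follows.

The functor $\Fact(g)\to\cC$ is a right fibration followed by a left fibration. Pullback along either preserves colimits \cite[\S B.3]{HA}. Hence $L$ preserves colimits.

By transitivity of Kan extensions, it suffices to prove the last formula for $\cC=[r]$. At an arrow $i\le j$, the cofibre is the chain complex of the face $\Delta^{\{i,\dots,j\}}$ relative to its intersection with $\partial\Delta^r$. This is $\Z[r]$ for $(i,j)=(0,r)$ and zero otherwise, as required.
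\end{proof}

By the skeletal filtration, $\pd L(\cA)\le r$ if $\cA$ has a model of dimension at most $r$. Taking $\cA=\cC$ proves the first assertion of Theorem \ref{C}. The same lower bound holds for presentations by simplicial spaces built from cells $\Delta^r\times D^q$, if such a cell is given dimension $r+q$.

For a nonempty simplicial set $X$ put $\Sigma X=(X\star\Delta^0)/X$. This is a model of the $\infty$-category with objects $0,1$, with $\Map(0,1)\simeq X$ and no other non-identity morphisms. The map $\Sigma S^q\to[1]$ is modelled by $\Sigma\partial\Delta^{q+1}\subset\Sigma\Delta^{q+1}$, which attaches one $(q+2)$-simplex. A base point gives a map $[1]\to\Sigma S^q$, which attaches one $(q+1)$-simplex.

Call a functor a \emph{$2$-equivalence} if it is essentially surjective and induces equivalences on fundamental groupoids of mapping spaces. These are the functors inverted by the reflection onto $(2,1)$-categories, so they are stable under colimits and cobase change. The maps $\Sigma S^q\to[1]$ and $[1]\to\Sigma S^q$ are $2$-equivalences for $q\ge2$. So is $\partial\Delta^r\to\Delta^r$ for $r\ge4$, since its only effect is to change $\Map(0,r)$ from $S^{r-2}$ to a point.

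Let $f\colon\cA\to\cC$ be a $2$-equivalence. For $x,y\in\cA$ and $g\colon fx\to fy$, let $\Phi_g$ be the fibre of $\Map_\cA(x,y)\to\Map_\cC(fx,fy)$ over $g$. It is connected and has abelian fundamental group. The initial and terminal factorizations of $g$ give objects $\bar x,\bar y\in E_g$, with $\Map(\bar x,\bar y)\simeq\Phi_g$. So a map $\sigma\colon S^q\to\Phi_g$ gives a functor $\Sigma S^q\to E_g$. The image of the fundamental class of $|\Sigma S^q|=S^{q+1}$ is a class
\[
[\sigma]\in\widetilde H_{q+1}|E_g|=H_{q+2}Q(\cA)(g).
\]
The map $\sigma$ also makes $\cA'=\cA\sqcup_{\Sigma S^q}[1]$ an $\infty$-category over $\cC$. By Lemma \ref{cells} there is a cofibre sequence
\begin{equation}\label{attach}
P_g[q+2]\xrightarrow{\ [\sigma]\ }Q(\cA)\longrightarrow Q(\cA').
\end{equation}
The first map is $[\sigma]$ by naturality from the case where $f$ is $\Sigma S^q\to[1]$. In that case the generator of $P_g[q+2]$ is the fundamental class of $|\Sigma S^q|$.

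\begin{lem}\label{hur}
Let $f\colon\cA\to\cC$ be a $2$-equivalence and $q\ge1$. Suppose that $H_iQ(\cA)=0$ for $i\le q+1$. Then every $\Phi_g$ is $(q-1)$-connected, and $\sigma\mapsto[\sigma]$ is an isomorphism $\pi_q\Phi_g\to H_{q+2}Q(\cA)(g)$. In particular, $f$ is an equivalence if $Q(\cA)=0$.
\end{lem}
\begin{proof}
By induction on $q$, we may assume that every $\Phi_g$ is $(q-1)$-connected. For $a\in E_g$, the spaces $\Map(\bar x,a)$ and $\Map(a,\bar y)$ are of the form $\Phi_{g'}$. Hence they are $(q-1)$-connected. In particular, $\bar y$ is terminal in the homotopy category of $E_g$.

Take the colimit over $E_g$ of the cofibre sequence $\widetilde C_*\Map(\bar x,-)\to C_*\Map(\bar x,-)\to\Z$. A corepresentable functor has contractible colimit, so we get
\[
\widetilde C_*|E_g|\simeq\colim_{a\in E_g}\widetilde C_*\Map(\bar x,a)[1].
\]
Each $\widetilde C_*\Map(\bar x,a)$ has no homology below degree $q$. So $\widetilde H_{q+1}|E_g|$ is the ordinary colimit of the groups $H_q\Map(\bar x,a)$ over the homotopy category. This colimit is $H_q\Map(\bar x,\bar y)=\pi_q\Phi_g$. The same calculation applies to $\Sigma S^q$ in place of $E_g$. By naturality, the isomorphism is $\sigma\mapsto\pm[\sigma]$.
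\end{proof}

\begin{lem}\label{rigid}
Suppose that $\cA$ has a model $K$ of dimension at most $m$. Let $\cA'$ be obtained from $\cA$ by a pushout along a coproduct of maps $\partial\Delta^r\to\Delta^r$ with $r\le m$. Then $\cA'$ has a model of dimension at most $m$. It can be chosen finite if $K$ and the coproduct are finite.
\end{lem}
\begin{proof}
Form $K\subset K'$ by repeatedly filling all inner horns $\Lambda^r_j$ with $r\le m$. Then form $K'\subset K''$ by repeatedly filling those with $r>m$. The second step does not change the $(m-1)$-skeleton. Hence $K''$ is a quasi-category, and the attaching maps, represented in $K''$, land in $K'$. Attach the simplices to $K'$. This is a homotopy pushout of dimension at most $m$. In the finite case, the attaching maps land in an extension of $K$ by finitely many horn fillings, and we use that in place of $K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
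It remains to construct the model. Choose a model $K$ of $\cC$, finite if possible. Let $\cA$ be the $\infty$-category presented by its $(m-1)$-skeleton. Since $m\geq4$, the functor $\cA\to\cC$ is a $2$-equivalence.

By Lemma \ref{cells}, $Y=Q(\cA)[-m]$ has a filtration with layers $F_i[i]$, $i\ge0$, where $F_i$ is free on the nondegenerate $(m+i)$-simplices of $K$. Also $\pd Y\le0$, because $\pd\Z\le m$ and $\pd L(\cA)\le m-1$. Lemma \ref{proj} gives $Y\oplus F\simeq F'$ with $F,F'$ free, and finitely generated if $K$ is finite.

For each summand $P_g$ of $F$, lift $g$ to a morphism of $\cA$ and push out along $[1]\to\Sigma S^{m-2}$. Call the result $\cA_1$, and map it to $\cC$ through the retraction $\cA_1\to\cA$. Then $L(\cA_1)\simeq L(\cA)\oplus F[m-1]$, and the map to $\Z$ vanishes on the second summand. Hence $Q(\cA_1)\simeq F'[m]$.

The functor $\cA_1\to\cC$ is a $2$-equivalence. By Lemma \ref{hur}, each basis element of $F'$ is $[\sigma]$ for some $\sigma\colon S^{m-2}\to\Phi_g$. Attach the corresponding cells $\Sigma S^{m-2}\to[1]$ to obtain $\cA_2\to\cC$. This is again a $2$-equivalence, and $Q(\cA_2)=0$ by \eqref{attach}. So it is an equivalence by Lemma \ref{hur}. Two applications of Lemma \ref{rigid} give the required model.
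\end{proof}

\section{The structure of the configuration category}\label{s:conf}

From now on $\cC=\cC(M)$ and $\cC_n=\cC_n(M)$. Write $F_k=F_k(M)$ for the ordered configuration space and $B_k=F_k/\fS_k$ for the unordered one. Forgetting a point gives a fibre bundle $F_{k+1}\to F_k$ with fibre $M\sm x$ over $x$ \cite{FN}. Let $V\colon\cC\to\mathrm{Set}$ be the underlying set functor. We call a morphism injective or surjective if its image under $V$ is. The invertible morphisms are the bijective ones, and the space of objects of $\cC$ is $\coprod_kB_k$.

We use the following consequence of Poincar\'e duality with locally finite homology \cite[\S V.9]{Bre}.
\begin{itemize}
\item[(PD)] If $M'$ is a $d$-manifold with possibly empty boundary and $\Lambda$ is a local system, then $H^i(M',\partial M';\Lambda)=0$ for $i>d$. This also holds for $i=d$ if $M'$ has no compact component.
\end{itemize}
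In particular $h\le d$, with equality exactly when $M$ has a compact component.

\subsection{Locality}
A \emph{disc neighbourhood} of a finite set $T\subset M$ is a union $D=\coprod_{t\in T}D_t$ of the open unit balls in disjoint charts centred at the points of $T$. The next lemma restates the description of the fibres of the target map in \cite[\S3.1]{BW18}. We recall the reason.

\begin{lem}\label{local}
$T$ is terminal in $\cC(D)$, and $\cC(D)\simeq\cC(D)_{/T}\to\cC(M)_{/T}$ is an equivalence.
\end{lem}
\begin{proof}
The target map from morphisms to objects is a fibration. A compact family of morphisms with a fixed target in $D$ can be deformed into $D$ by shortening the paths to final segments. Paths already in $D$ stay there. So $\cC(D)\to\cC(M)$ induces equivalences on fibres of the target map. That is, it is a right fibration, and it induces equivalences on slices.

For morphisms in $D$ with target $T$, replace a longer and longer final segment by the radial path to $T$. This shows that the source map from the space of such morphisms to the space of objects of $\cC(D)$ is an equivalence. So $T$ is terminal.
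\end{proof}

We record two consequences.
\begin{itemize}
\item[(L1)] Forgetting the first object of a string of morphisms $S\to T\to\cdots$ is a map whose fibre is the space of finite subsets of a disc neighbourhood of $T$.
\item[(L2)] For a subset $S\subset T$, the functor $\cC_{/S}\to\cC_{/T}$ is the inclusion of the full subcategory of morphisms with image in $S$. Hence the space of injective morphisms into $T$ is the set of subsets of $T$. Every morphism factors as a surjection followed by an injection, uniquely up to contractible choice. Taking images exhibits the surjections as a coreflective subcategory of $\cC_{x/}$.
\end{itemize}

\subsection{Adding a point}
For $x\in\cC$ put $\cV_x(M)=\el(\Map(x,-)\times V)$. Its objects are the pairs $(u\colon x\to T,\ t\in T)$. Let $\cE_x(M)$ be the full subcategory on the pairs where $u$ is injective and $T=u(x)\cup\{t\}$.

\begin{lem}\label{point}
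Let $D$ be a disc neighbourhood of $x$.
\begin{enumerate}
\item[(a)] $\cE_x(M)$ is the directed double mapping cylinder
\[(M\sm x)\ \sqcup_{(D\sm x)\times\{0\}}\ \bigl((D\sm x)\times[1]\bigr)\ \sqcup_{(D\sm x)\times\{1\}}\ x ,\]
where the map $D\sm x\to x$ sends $D_t\sm t$ to $t$.
\item[(b)] The inclusion $\cE_x(M)\subset\cV_x(M)$ is initial. If $|x|<n$, this remains true when $\cV_x(M)$ is formed in $\cC_n$.
\item[(c)] $\colim_{\cC_n}V\simeq M$, and $\colim_\cC V^J\simeq M^J$ naturally in the finite set $J$.
\end{enumerate}
\end{lem}
\begin{proof}
We first compute the comma categories. Let $\xi=(u\colon x\to T,t)$ and let $D'$ be a disc neighbourhood of $T$. By Lemma \ref{local}, after replacing $x$ by an equivalent object we may suppose that $u$ lies in $\cC(D')$. The same lemma identifies factorizations of $u$ with objects of $\cC(D')_{x/}$. Thus
\begin{equation}\label{comma}
\cE_x(M)\times_{\cV_x(M)}\cV_x(M)_{/\xi}\simeq\cE_x(D')_t ,
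\end{equation}
where the subscript $t$ denotes the summand in which the marked point lies in $D'_t$.

(a) Say that $(u,t)\in\cE_x(M)$ has type $0$ if $t\notin u(x)$, and type $1$ otherwise. Morphisms between objects of the same type are invertible. There are no morphisms from type $1$ to type $0$. The objects of type $1$ form the discrete space $x$. By (L2) and the Fadell--Neuwirth bundle, those of type $0$ form the space $M\sm x$, via $y\mapsto(x\subset x\cup\{y\},y)$. By \eqref{comma}, the arrows from objects of type $0$ to $(\mathrm{id}_x,t)$ form the space $D_t\sm t$, and the source map is its inclusion in $M\sm x$. There are no nondegenerate strings of length $2$. So (a) follows from \eqref{skel}.

(b) By (a), $|\cE_x(M)|$ is the pushout of $M\sm x\leftarrow D\sm x\to x\simeq D$, which is $M$. Applied to the manifold $D'$, this gives $|\cE_x(D')_t|\simeq D'_t\simeq *$. So \eqref{comma} proves (b). The comma categories are the same in the truncated case.

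(c) Taking $x=\emptyset$ in (b) gives $\colim V=|\cV_\emptyset(M)|\simeq M$, over $\cC_n$ or over $\cC$, naturally for open inclusions. For general $x$, forgetting $u$ gives a diagram
\[
\begin{CD}
D\sm x@>>>|\cV_x(D)|@>>>|\cV_\emptyset(D)|\simeq D\\
@VVV@VVV@VVV\\
M\sm x@>>>|\cV_x(M)|@>>>|\cV_\emptyset(M)|\simeq M .
\end{CD}
\]
The morphisms $\{y\}\subset x\cup\{y\}$ identify the horizontal composites compatibly with the inclusions. So the outer rectangle is a pushout. The left square is a pushout by (a) and (b), and hence so is the right square. The upper right map is an equivalence, since both sides are equivalent to the set $x$. So the lower right map is an equivalence.

This says that $\colim(Z\times V)\to\colim Z\times\colim V$ is an equivalence for $Z=\Map(x,-)$. Both sides preserve colimits in $Z$, so it is an equivalence for every functor $Z$ from $\cC$ to spaces. Now use induction on $|J|$.
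\end{proof}

\subsection{Collisions}
Let $\cL_k$ be the $\infty$-category of pairs $(x\in F_k,\ u\colon x\to T)$ in which $u$ is surjective but not injective. It is a full subcategory of $F_k\times_\cC\mathrm{Fun}([1],\cC)$, and $\fS_k$ acts on it. It serves as a substitute for the boundary of the Fulton--MacPherson compactification. Write $\delta_kX\subset X^k$ for the fat diagonal of $X$.

\begin{lem}\label{square}
There is a homotopy pushout of spaces with $\fS_k$-action
\[
\begin{CD}|\cL_k|@>>>F_k\\@VVV@VVV\\ \delta_kM@>>>M^k ,\end{CD}
\]
in which the top map is the projection and the right map is homotopic to the inclusion.
\end{lem}
\begin{proof}
Let $Z(T)$ be the space of pairs $(x\in F_k,\ u\colon x\to T)$. Let $Z'(T)$ be the part where $u$ is not injective. By (L2), the map $Z(T)\to T^k$ is an equivalence over the injective tuples. Hence $V^k$ is the pushout of $\delta_kV\leftarrow Z'\to Z$.

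Take colimits over $\cC$. The subcategories $F_k\subset\el Z$ and $\cL_k\subset\el Z'$ are coreflective, which identifies the top row. Lemma \ref{point}(c) identifies $\colim V^k$ with $M^k$, and the $i$th coordinate of the right map with $x\mapsto x_i$.

For a set $X$, the fat diagonal $\delta_kX$ is the homotopy colimit of the sets $X^{\{1,\dots,k\}/\lambda}$ over the poset of nondiscrete partitions $\lambda$. Indeed, each non-injective tuple factors through a unique coarsest partition. The same formula follows for simplicial sets. It then follows for $M$, because the equivariant pair $(X^k,\delta_kX)$ is a homotopy functor of $X$. So Lemma \ref{point}(c) gives $\colim\delta_kV\simeq\delta_kM$.
\end{proof}

\begin{lem}\label{dims}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] $\cd F_k\le h+d(k-1)$. If $M$ has no compact component, then $\cd F_k=h+(d-1)(k-1)$.
\item[(b)] $\cd\cL_k\le h+d(k-1)-1$.
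\item[(c)] For $G\le\fS_k$, both $(F_k)_{hG}$ and $(\cL_k)_{hG}$ have finite cohomological dimension.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The upper bounds follow from (PD) and the bundles $p\colon F_{k+1}\to F_k$. Suppose that $M$ has no compact component, and let $c=\cd F_k$. Let $\omega$ be the rank one local system $x\mapsto H^d(M,M\sm x_1;\Z)$ on $F_k$. Choose $\Lambda$ with $H^c(F_k;\Lambda\otimes\omega)\ne0$. By (PD), the composite
\[H^{d-1}(M\sm x;\Lambda_x)\to H^d(M,M\sm x;\Lambda_x)\to\Lambda_x\otimes\omega_x\]
is a surjection of local systems on $F_k$. The functor $H^c(F_k;-)$ is right exact. Hence
\[H^{c+d-1}(F_{k+1};p^*\Lambda)=H^c\bigl(F_k;H^{d-1}(M\sm x;\Lambda_x)\bigr)\neq0 .\]

(b) A nondegenerate $r$-simplex of $\cL_k$ is a string $x\to T_0\to\dots\to T_r$ of non-injective surjections, with $x\in F_k$. Fix the resulting chain of partitions of $\{1,\dots,k\}$, and put $m=|T_r|$. Then $r\le k-m-1$.

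By (L1), the space of such strings is an iterated fibration over $F_m$. Its fibres are products of spaces $F_i(\R^d)$ with $i\geq 1$, and $\cd F_i(\R^d)=(d-1)(i-1)$ by (a). So its cohomological dimension is at most $h+d(m-1)+(d-1)(k-m)$. Adding $r$ gives at most $h+d(k-1)-1$. Apply \eqref{cdbound}.

(c) The space $(F_k)_{hG}\simeq F_k/G$ is a manifold. The nondegenerate $r$-simplices of $(\cL_k)_{hG}$ form a covering space of the space of strings as in (b) with $x\in B_k$. By (L1), the latter is an iterated fibration whose base and fibres are manifolds of bounded dimension. It is empty for $r\ge k$. Apply \eqref{cdbound} again.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

We prove both statements at once. Let \emph{good} mean either ``finite'' throughout, or ``a retract of a finite object'' throughout, for spaces and for $\infty$-categories. A colimit of good objects indexed by a good $\infty$-category is good. In the retract case this is because, if $\rho\colon\cB\to\cA$ is a retraction, then $\colim_\cA Z$ is a retract of $\colim_\cB Z\rho$. In particular, a fibration with good base and good fibres has good total space.

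If $\cC_n$ is good, then so is $M\simeq\colim_{\cC_n}V$. This proves the two ``only if'' statements. For the converse, the main point is to control the finiteness obstruction of the unordered configuration spaces.

\begin{prop}\label{Bk}
If $M$ is good, then $B_k(M)$ is good for every $k$.
\end{prop}
\begin{proof}
Suppose first that $M$ is the complement of a subcomplex in a finite simplicial complex $K$. Then $F_k$ is the complement of an invariant subcomplex of $K^k$. It deformation retracts equivariantly onto a finite free $\fS_k$-complex, so $B_k$ is finite. This covers finite disjoint unions of copies of $\R^d$. Hence the fibres in (L1) are finite once $|S|$ is bounded. It also covers $d\le2$, since a finitely dominated manifold of dimension at most $2$ is a closed manifold with finitely many points removed.

Now let $d\ge3$, and assume that $B_j$ is good for $j<k$. The nondegenerate $r$-simplices of $(\cL_k)_{h\fS_k}$ form an iterated fibration with finite fibres over $\coprod_{j<k}B_j$. There are none for $r\geq k$. By \eqref{skel}, the space $\partial=|\cL_k|_{h\fS_k}$ is good. Lemma \ref{square} gives a pushout
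\[
\begin{CD}\partial@>>>B_k\\@VVV@VVV\\(\delta_kM)_{h\fS_k}@>>>(M^k)_{h\fS_k}.\end{CD}
\]
Since $d\ge3$, removing finitely many points does not change the fundamental groupoid of $M$. By the Fadell--Neuwirth bundles, $F_k\to M^k$ is an equivalence on fundamental groupoids. Hence so is the right vertical map. It follows that $B_k$ has finitely many components, each with finitely presented fundamental group.

Fix a component $B$ of $B_k$, with fundamental group $\pi$. Its universal cover is pulled back from the corresponding component of $(M^k)_{h\fS_k}$. So there is a local system $\Z\pi$ on the whole square, taken to be zero over the other components. The pushout gives
\[
C_*(B_k,\partial;\Z\pi)\simeq C_*\bigl((M^k)_{h\fS_k},(\delta_kM)_{h\fS_k};\Z\pi\bigr).
\]
Call a complex of $\Z\pi$-modules good if it is equivalent to a bounded complex of finitely generated free modules (respectively, projective modules).

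For a finite simplicial set $X$, the power $X^k$ is obtained from $\delta_kX$ by attaching finitely many \emph{free} $\fS_k$-cells. By hypothesis $M$ is equivalent to such an $X$ (respectively, is a homotopy retract of one). So the right-hand complex is good. The complex $C_*(\partial;\Z\pi)$ is good because $\partial$ is good. Hence $C_*(B;\Z\pi)$ is good.

By Wall's theorems \cite{W}, a connected space with finitely presented fundamental group is good if the chain complex of its universal cover is good. So $B$ is good.
\end{proof}

The matching in the next proof is that of \cite[Proposition 4.8]{BW}. We order the attachments as in Brown's collapsing schemes \cite{Bro}.

\begin{lem}\label{collapse}
For every $M$, the $\infty$-category $\cC_n$ is presented by a simplicial subspace $X\subset\Ner\cC_n$ which is a union of components in each degree and has $X_r^\nd=\emptyset$ for $r\ge2n$.
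\end{lem}
\begin{proof}
Assign a word, its \emph{type}, to each morphism. The type is empty for a bijection, $\ti$ for any other injection, $\ts$ for any other surjection, and $\ts\ti$ otherwise. The \emph{word} of a string is the concatenation of the types of its arrows, read from the source. The \emph{complexity} of a string is the pair
\[(\text{length of the word},\ \text{number of pairs of letters in which an $\ti$ precedes an $\ts$}),\]
ordered lexicographically.

Degeneracies do not change the word. A codimension one face of a nondegenerate string has smaller complexity, with one exception. If the face composes an arrow of type $\ts$ with a following arrow of type $\ti$, then the word is unchanged. So the strings whose word has length less than $2n$ form a simplicial subspace $X$, and $X_r^\nd=\emptyset$ for $r\ge2n$.

If a string has word $\ti^a\ts^b$, then $a\le n$ and $b\le n-1$. So the word of a nondegenerate string outside $X$ contains the consecutive letters $\ts\ti$. Call the string \emph{upper} if the first such occurrence comes from two arrows, and \emph{lower} if it comes from one. Composing these two arrows gives a bijection from upper sequences of types to lower sequences of types.

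Let $Z$ be the space of upper strings with a given sequence of $r$ types. Let $d_j$, with $0<j<r$, be the face that composes the two arrows. By (L2), $d_j$ is an equivalence from $Z$ to the corresponding space of lower strings.

Adjoin the pairs $(Z,d_jZ)$ to $X$ one at a time, together with their degeneracies. Do this in order of complexity, and for equal complexity in order of $r$. A face of $Z$ other than $d_j$ either has smaller complexity, or is upper with the same word and smaller degree. So it is already present. Each step is therefore a pushout along $Z\times\Lambda^r_j\to Z\times\Delta^r$, and does not change the $\infty$-category presented. These steps exhaust $\Ner\cC_n$.
\end{proof}

Now let $M$ be good. By Proposition \ref{Bk} and (L1), each space $(\Ner\cC_n)_r$ is good. Hence so is each $X_r^\nd$, being a union of components. By Lemma \ref{collapse} and \eqref{skel}, $\cC_n$ is good. This proves Theorem \ref{A}.\qed

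\section{Proof of Theorem \ref{B}}\label{s:B}

By Theorems \ref{A} and \ref{C}, it remains to show that the constant module $\Z$ over $\cT=\Tw\cC_n$ has $\pd\Z=N$. Put $e=d$ if $M$ has a compact component, and $e=d-1$ otherwise. For $k\ge1$ put
\[N_k=h+1+(k-1)(e+1),\]
and put $N_0=0$. Then $N_n=N$.

\subsection{A filtration of the constant module}
The \emph{rank} of a morphism is the cardinality of its image. It does not increase along morphisms of $\cT$. So $\Z$ has a filtration with layers $R_0,\dots,R_n$, where $R_k(g)$ is $\Z$ if $g$ has rank $k$ and zero otherwise. This is modelled on the skeletal filtration of the hom bifunctor of a Reedy category \cite{RV}.

Let $s,j\ge0$ and $k=s+j\le n$. For $g\colon U\to T$, let $W_{s,j}(g)$ be the free abelian group on the injections
\[a\colon\{1,\dots,k\}\to T\quad\text{with}\quad g(U)\subset\{a(1),\dots,a(s)\}.\]
A morphism $g\to bgc$ of $\cT$ sends $a$ to $ba$ if this is injective, and to $0$ otherwise. This defines a discrete $\cT$-module. The group $G=\fS_s\times\fS_j$ acts freely on its bases. Let $\sgn$ be the sign character of $\fS_j$, and put
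\[\overline W_{s,j}=(W_{s,j}\otimes\sgn)_G .\]
By freeness, these coinvariants are also homotopy coinvariants.

\begin{lem}\label{filt}
The module $\Z$ has a finite filtration with layers $\overline W_{s,j}[j]$, one for each pair $(s,j)$ with $s+j\le n$.
\end{lem}
\begin{proof}
The group $\overline W_{s,j}(g)$ is spanned by symbols $[S;t_1,\dots,t_j]$, alternating in the $t_i$. Here $g(U)\subset S\subset T$, $|S|=s$, and the $t_i$ are distinct points of $T\sm S$. Put
\[\partial[S;t_1,\dots,t_j]=\sum_i(-1)^{i-1}[S\cup\{t_i\};t_1,\dots,\widehat{t_i},\dots,t_j].\]
This preserves the set $Z=S\cup\{t_1,\dots,t_j\}$, so it is a map of $\cT$-modules. Define $\overline W_{k,0}\to R_k$ by sending $[S]$ to $1$ if $S=g(U)$, and to $0$ otherwise.

For fixed $g$ and $Z$, the symbols form the augmented chain complex of the simplex with vertex set $Z\sm g(U)$. This is acyclic unless $Z=g(U)$. Hence the sequence
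\[0\to\overline W_{0,k}\to\overline W_{1,k-1}\to\dots\to\overline W_{k,0}\to R_k\to0\]
is exact, and the lemma follows.
\end{proof}

For $x\in F_k$, let $i_x\colon S_x\to x$ be the inclusion of $S_x=\{x_1,\dots,x_s\}$.

\begin{lem}\label{formula}
For every $\cT$-module $A$,
\begin{equation}\label{W}
\RHom(W_{s,j},A)\simeq\fib\Bigl(\lim_{x\in F_k}A(i_x)\longrightarrow\lim_{(x,u)\in\cL_k}A(u\,i_x)\Bigr).
\end{equation}
The same holds over $\cT\times BG$, with $(F_k)_{hG}$ and $(\cL_k)_{hG}$ in place of $F_k$ and $\cL_k$. Consequently $\pd\overline W_{s,j}\le\pd W_{s,j}$. Also $\pd W_{0,0}=0$, and $\pd W_{s,j}\le h+d(k-1)$ for $k\ge1$.
\end{lem}
\begin{proof}
Put $Y(g)=\colim_{x\in F_k}\Map_\cT(i_x,g)$. A point of $Y(g)$ consists of $x$ and a factorization $g\simeq u\,i_x\,v$. Let $Y'\subset Y$ be the subfunctor where $u$ is not injective.

By (L2), the pairs $(x,u)$ with $u$ injective form the discrete set of injections $a\colon\{1,\dots,k\}\to T$. Given such a pair, the space of choices of $v$ and of the homotopy is contractible if $g(U)\subset\{a(1),\dots,a(s)\}$, and empty otherwise. So $W_{s,j}\simeq\cofib(C_*Y'\to C_*Y)$, equivariantly.

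The fibre of $\el Y\to F_k$ over $x$ is $((\cC_n)_{/S_x})^\op\times(\cC_n)_{x/}$. The objects with $v$ and $u$ invertible form a coreflective subcategory $F_k\subset\el Y$. By (L2), the objects of $\el Y'$ with $v$ invertible and $u$ surjective form a coreflective subcategory $\cL_k\subset\el Y'$. Now \eqref{el} gives \eqref{W}. Taking homotopy fixed points gives the equivariant version.

The bounds on $\pd W_{s,j}$ follow from Lemma \ref{dims}(a),(b). By Lemma \ref{dims}(c), $W_{s,j}$ has finite $\pd$ over $\cT\times BG$. Finally, $\RHom(\overline W_{s,j},A)=\RHom_{\cT\times BG}(W_{s,j},A\otimes\sgn)$. So Lemma \ref{serre} gives $\pd\overline W_{s,j}\le\pd W_{s,j}$.
\end{proof}

\subsection{The upper bound when $e\ge1$}
Let $\Z V$ be the $\cT$-module sending $g\colon U\to T$ to the free abelian group on $T$. The next lemma contains the cancellation mentioned in the introduction.

\begin{lem}\label{cancel}
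Suppose that $e\ge1$. If $g\colon U\to x$ is a morphism of $\cC_n$ with $|x|<n$, then $\pd(P_g\otimes\Z V)\le e$.
\end{lem}
\begin{proof}
Let $A$ be discrete. We have $\cT_{g/}\simeq((\cC_n)_{/U})^\op\times(\cC_n)_{x/}$, and the first factor has an initial object. So \eqref{el} and Lemma \ref{point}(b) give
\[\RHom(P_g\otimes\Z V,A)\simeq\lim_{(u,t)\in\cE_x(M)}A(ug).\]
Let $A_0$ be the local system $y\mapsto A(U\to x\subset x\cup\{y\})$ on $M\sm x$, and put $A_1=A(g)$. By Lemma \ref{point}(a), the limit is the pullback of
\[C^*(M\sm x;A_0)\longrightarrow C^*(D\sm x;A_1)\longleftarrow C^*(x;A_1).\]
The space $D\sm x$ is equivalent to a disjoint union of $(d-1)$-spheres. So the pullback has no cohomology above degree $d$. This settles the case $e=d$.

Now suppose that $e=d-1$. Then $M$ has no compact component and $d\ge2$. By (PD), $H^d(M\sm x;A_0)=0$. So the cohomology of the pullback in degree $d$ is the cokernel of
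\[H^{d-1}(M\sm x;A_0)\longrightarrow H^{d-1}(D\sm x;A_0)\longrightarrow H^{d-1}(D\sm x;A_1).\]
The cokernel of the first map embeds in $H^d(M',\partial M';A_0)$, where $M'=M\sm D$. Since $d\ge2$, the manifold $M'$ has no compact component. So this group vanishes by (PD).

The second map is induced by the maps $A_0\to A_1$ coming from collisions $x\cup\{y\}\to x$ under $x$. Each such collision has the inclusion of $x$ as a section. So $A_0\to A_1$ is a surjection of local systems on $D\sm x$. The functor $H^{d-1}(D\sm x;-)$ is right exact, so the second map is onto as well.
\end{proof}

\begin{prop}\label{upper}
If $e\ge1$, then $j+\pd W_{s,j}\le N_{s+j}$ for all $s+j\le n$. Hence $\pd\Z\le N$.
\end{prop}
\begin{proof}
Since $d\le e+1$, Lemma \ref{formula} gives the inequality when $j=0$ and when $(s,j)=(0,1)$. It therefore suffices to show that
\[\pd W_{s,j+1}\le\pd W_{s,j}+e\qquad\text{whenever }k=s+j<n.\]
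Let $A$ be discrete, and let $A'$ be its image under the right adjoint of $-\otimes\Z V$. Then $A'(g)=\RHom(P_g\otimes\Z V,A)$ has cohomology in nonnegative degrees. By Lemma \ref{cancel}, the truncation $\tau^{>e}A'$ vanishes on all morphisms whose target has fewer than $n$ points. By \eqref{W}, $\RHom(W_{s,j},\tau^{>e}A')=0$. Thus
\[\RHom(W_{s,j}\otimes\Z V,A)\simeq\RHom(W_{s,j},\tau^{\le e}A'),\]
and so $\pd(W_{s,j}\otimes\Z V)\le\pd W_{s,j}+e$.

There is an exact sequence
\[0\to W_{s,j}^{\oplus k}\to W_{s,j}\otimes\Z V\to W_{s,j+1}\to0 .\]
The $i$th component of the first map is $a\mapsto a\otimes a(i)$. The second map sends $a\otimes t$ to the tuple $(a,t)$ if this is injective, and to $0$ otherwise. Since $e\ge1$, the required inequality follows. The last assertion follows from Lemmas \ref{filt} and \ref{formula}.
\end{proof}

\subsection{The upper bound when $e=0$}
Here $M$ is a disjoint union of lines and $N=n$. By Lemma \ref{local}, $\cC$ is equivalent to an ordinary category. An object is a finite set distributed over the lines and totally ordered on each line. A morphism is a map which preserves the lines and is weakly monotone on each.

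We have $R_k=\bigoplus_xR_x$. Here $x$ runs over the isomorphism classes of objects with $k$ points, and $R_x$ is supported on the morphisms with image isomorphic to $x$. It suffices to show that $\pd R_x\le|x|$.

A \emph{gap} of $x$ is a pair of consecutive points on one line. Let $\Gamma$ be the set of points and gaps of $x$, ordered line by line and from left to right. On each line, points and gaps alternate. For $I\subset\Gamma$, let
\[g_I\colon S_I\subset x\to T_I\]
be the composite in which $S_I$ omits the points in $I$ and the quotient $T_I$ closes the gaps in $I$. The modules $P_{g_I}$ form a cube, contravariant in $I$.

The set $\Map_\cT(g_I,g)$ consists of the factorizations $g=uv$ through $x$ in which $v$ misses the points in $I$ and $u$ closes the gaps in $I$. These sets form a cube of intersections of subsets. So the total cofibre of the cube of modules has, at $g$, a basis consisting of the factorizations with $v$ surjective and $u$ injective. That is, the total cofibre is $R_x$.

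Let $\Gamma'$ be a final segment of $\Gamma$, and let $J\subset\Gamma\sm\Gamma'$. Write $C(J,\Gamma')$ for the total cofibre of the face $(P_{g_{J\cup I}})_{I\subset\Gamma'}$. Call $(J,\Gamma')$ \emph{admissible} unless the first element of $\Gamma'$ has an immediate predecessor which lies on the same line and belongs to $J$. We claim that for admissible pairs,
\[\pd C(J,\Gamma')\le p,\qquad\text{where $p$ is the number of points in }\Gamma' .\]
The case $(\emptyset,\Gamma)$ is the required bound.

We use induction on $|\Gamma'|$. The claim is clear if $\Gamma'$ is empty. Otherwise let $\gamma$ be its first element. There is a cofibre sequence
\[C(J\cup\gamma,\Gamma'\sm\gamma)\to C(J,\Gamma'\sm\gamma)\to C(J,\Gamma').\]
The middle pair is admissible. So it suffices to show that the first term has $\pd\le p-1$. If $\gamma$ is last on its line, then it is a point and the first pair is admissible, so we are done.

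Otherwise let $\gamma'$ be the successor of $\gamma$, and put $\Gamma''=\Gamma'\sm\{\gamma,\gamma'\}$. This set contains $p-1$ points. The first term is the cofibre of
\[C(J\cup\{\gamma,\gamma'\},\Gamma'')\to C(J\cup\gamma,\Gamma''),\]
and the pair on the right is admissible. So it suffices to show that this map has a retraction. Put $K=J\cup\gamma\cup I$ with $I\subset\Gamma''$. We give a section of the morphism $g_K\to g_{K\cup\gamma'}$ in $\cT$, naturally in $I$.
\begin{itemize}
\item Suppose that $\gamma$ is a point. By admissibility it is a singleton class in $T_K$, and it is not in the image of $g_K$. Use the section of $T_K\to T_{K\cup\gamma'}$ which misses it.
\item Suppose that $\gamma$ is a gap. Its right endpoint is $\gamma'$, and by admissibility its left endpoint lies in $S_K$. The gap is closed in $T_K$. Use the retraction $S_K\to S_{K\cup\gamma'}$ which sends $\gamma'$ to that left endpoint.
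\end{itemize}
Both constructions commute with deleting the points and closing the gaps in $\Gamma''$. This proves the claim. Hence $\pd\Z\le n=N$.

\subsection{The lower bound}
Given a functor $\Lambda$ from $\cC_n$ to abelian groups, define a discrete $\cT$-module $A$ by
\[A(U\to T)=\begin{cases}\Lambda(T)&\text{if }U=\emptyset,\\0&\text{otherwise.}\end{cases}\]
This is a functor because a morphism of $\cT$ out of an arrow with empty source ends at an arrow with empty source. By Lemma \ref{formula}, $\RHom(\overline W_{s,j},A)=0$ for $s>0$.

\emph{Suppose that $M$ has no compact component.} Let $\Lambda$ be a local system on $B_n$. Extend it by zero to the smaller configurations, and let non-invertible morphisms act by zero. By Lemma \ref{formula}, only the layer $\overline W_{0,n}[n]$ of Lemma \ref{filt} contributes. We get
\[\Ext^i(\Z,A)\cong H^{i-n}(B_n;\Lambda\otimes\sgn).\]
Since $F_n$ covers $B_n$, Shapiro's lemma and Lemma \ref{dims}(a) give
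\[\cd B_n\ge\cd F_n=h+(d-1)(n-1)=N-n .\]
Hence $\pd\Z\ge N$.

\emph{Suppose that $M$ has a compact component $M_0$.} Let $\Lambda$ be the constant functor $\F_2$. For $j<n$, Lemma \ref{formula} and Proposition \ref{upper} show that the layer $\overline W_{0,j}[j]$ has $\pd\le(d+1)j\le N-2$. So Lemmas \ref{filt}, \ref{formula} and \ref{square} give
\[
\Ext^N(\Z,A)\cong\Ext^{dn}(\overline W_{0,n},A)\cong H^{dn}_{\fS_n}(F_n,|\cL_n|;\F_2)\cong H^{dn}_{\fS_n}(M^n,\delta_nM;\F_2),
\]
where $H^*_{\fS_n}$ is Borel cohomology. The pair $(M_0^n,\delta_nM_0)$ is a summand of $(M^n,\delta_nM)$. It is a pair of compact Euclidean neighbourhood retracts, and the action is free on the complement of $\delta_nM_0$. So it contributes the direct summand $H_c^{dn}(B_n(M_0);\F_2)$. This is nonzero, because $B_n(M_0)$ is a nonempty manifold of dimension $dn$. Hence $\pd\Z\ge N$.

Thus $\Dim\cC_n(M)=N$ in all cases, and Theorem \ref{B} follows.\qed

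\begin{thebibliography}{99}
\bibitem{BaW} H.-J. Baues and G. Wirsching, \emph{Cohomology of small categories}, J. Pure Appl. Algebra 38 (1985), 187--211.
\bibitem{BW18} P. Boavida de Brito and M. S. Weiss, \emph{Spaces of smooth embeddings and configuration categories}, J. Topol. 11 (2018), 65--143.
\bibitem{BW} P. Boavida de Brito and M. S. Weiss, \emph{Presentations of configuration categories}, arXiv:2312.17632.
\bibitem{Bre} G. E. Bredon, \emph{Sheaf theory}, second edition, Springer, 1997.
\bibitem{Bro} K. S. Brown, \emph{The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, in: Algorithms and classification in combinatorial group theory, MSRI Publ. 23, Springer, 1992, 137--163.
\bibitem{FN} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962), 111--118.
\bibitem{HNP} Y. Harpaz, J. Nuiten and M. Prasma, \emph{The abstract cotangent complex and Quillen cohomology of enriched categories}, J. Topol. 11 (2018); arXiv:1612.02608.
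\bibitem{HE} R. Haya Enriquez, \emph{A simplicial model for manifold calculus through the configuration category}, arXiv:2611.24703.
\bibitem{JT} A. Joyal and M. Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007), 277--326.
\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton, 2009.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{RV} E. Riehl and D. Verity, \emph{The theory and practice of Reedy categories}, Theory Appl. Categ. 29 (2014), 256--301.
\bibitem{S} J.-P. Serre, \emph{Cohomologie des groupes discrets}, in: Prospects in mathematics, Ann. of Math. Studies 70, Princeton, 1971, 77--169.
\bibitem{V1} M. Volpe, \emph{Verdier duality on conically smooth stratified spaces}, arXiv:2206.02728.
\bibitem{V2} M. Volpe, \emph{Finiteness and finite domination in stratified homotopy theory}, arXiv:2412.04745.
\bibitem{W} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69; part II, Proc. Roy. Soc. London Ser. A 295 (1966), 129--139.
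\end{thebibliography}
\end{document}
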